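\documentclass[11pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\DeclareMathOperator{\CAT}{CAT}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\Ext}{Ext}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Tb}{\overline{\mathcal{T}}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\ML}{\mathcal{ML}}
\numberwithin{equation}{section}

\begin{document}

\title[Weil-Petersson geodesics with narrow end invariant]{Asymptotics of Weil-Petersson geodesics with narrow end invariant: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Modami proved that a Weil-Petersson geodesic ray with narrow end invariant and bounded annular coefficients is determined, up to strong asymptoticity, by its forward ending lamination. We give a short proof. It makes no use of the bound on annular coefficients, so this hypothesis can be dropped from the theorem and from the resulting condition for divergence in the moduli space.
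\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

The Weil-Petersson (WP) metric on Teichm\"uller space is negatively curved, but it is incomplete and in general its curvature has no negative upper bound. Its completion is a $\CAT(0)$ space that is not locally compact, and strata that split as products contain flats. This makes it delicate to decide when two geodesic rays approach each other.

Brock, Masur and Minsky \cite{bmm1} attached an ending lamination to every WP ray and asked how much of the ray it remembers. Modami \cite{mod1} singled out the \emph{narrow} end invariants. For these, a non-annular subsurface can have a big coefficient only if its complement consists of annuli and three-holed spheres. In \cite[Theorem 1.1]{mod2} he proved the following theorem under the additional hypothesis that the annular coefficients are bounded. We prove it without that hypothesis.

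\begin{thm}\label{thm:main}\textnormal{(Narrow ending lamination theorem)}
Let $(\nu^-,\nu^+)$ be a narrow pair, and let $\lambda$ be the minimal component of $\nu^+$ that fills a large subsurface. Any two WP geodesic rays whose ending laminations contain $\lambda$ are strongly asymptotic. In particular, the forward ending lamination of a ray with narrow end invariant determines its strong asymptotic class.
\end{thm}

Two rays $r,r'$ are \emph{asymptotic} if $d(r(t),r'(t))$ is bounded, and \emph{strongly asymptotic} if $d(r(t),r'(t+b))\to0$ for some $b\in\mathbb R$. The model for Theorem \ref{thm:main} is the following result of \cite{bmm1}.

\begin{thm}\label{thm:rec}\textnormal{(Recurrent ending lamination theorem)}
If a WP ray returns to a compact subset of the moduli space at arbitrarily late times, then every ray with the same ending lamination is strongly asymptotic to it.
\end{thm}

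Modami's proof uses the stability and short curve theorems of \cite{mod1} to place long pieces of one ray near the thick parts of strata that are not products. Along these pieces a Jacobi field analysis, based on expansions of the metric, the connection and the curvature tensor, shows that nearest point projection contracts. The Gauss-Bonnet formula on ruled surfaces then yields a visibility theorem, and convexity of length-functions finishes the proof. Minsky and Modami \cite{bottle} later obtained bottleneck and visibility theorems for rays that converge to the thick parts of such strata. We know of no other proof of Modami's theorem.

Our simplification comes from asking less of the ray. Call a ray \emph{weakly recurrent} if its distance to the union of the product strata does not tend to zero. Such a ray may come arbitrarily close to the other strata, and it may twist without bound.

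\begin{thm}\label{thm:weak}\textnormal{(Weakly recurrent rays)}
Let $r,r'$ be rays in Teichm\"uller space, with $r$ weakly recurrent. Let $\cL,\cL'$ be measured laminations with $i(\cL,\cL')=0$, neither supported on a multi-curve. If $\cL$ has bounded length along $r$ and $\cL'$ has bounded length along $r'$, then $r$ and $r'$ are strongly asymptotic.
\end{thm}

The proof of Theorem \ref{thm:main} has three steps.
\begin{itemize}
\item A count of subsurface coefficients shows that a segment with narrow endpoints spends a definite fraction of its time away from the product strata (\S\ref{sec:comb}).
\item Away from those strata, triangles have a definite angle defect, by compactness. This limits the time a geodesic can spend there while moving obliquely to a convex set (\S\ref{sec:contr}).
\item Applied to segments, that bound produces a weakly recurrent ray. Applied to sublevel sets of length-functions, it gives Theorem \ref{thm:weak} (\S\ref{sec:rays}).
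\end{itemize}
We need no Jacobi fields, curvature expansions, ruled surfaces or visibility theorem. The results we quote are stated in \S\ref{sec:back} or where they are used, and none is a theorem of \cite{mod1} or \cite{mod2}.

Several ideas are borrowed. Playing an accumulation of negative curvature against an upper bound of $\pi$ comes from \cite{bmm1}, as does the use of a sum of measures to handle laminations that are not uniquely ergodic. That the non-product strata supply enough curvature is the insight of \cite{mod2}. The computation in Lemma \ref{lem:stay} is due to Wolpert \cite{wolconn} and is also used in \cite{bmmw,mod2}. The count in Proposition \ref{prop:count} is a familiar way to bound a distance below by subsurface coefficients; compare \cite{ms}. Theorem \ref{thm:contr} is in the spirit of Ballmann's lemmas on geodesics that bound no flat strip \cite{bal}, and directions defined by nested convex sets are studied in \cite{cl}.

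As an application, Theorem \ref{thm:div} removes the annular hypothesis from the divergence condition of \cite{mod2}.

\section{Background}\label{sec:back}

\subsection{Curve complexes and hierarchy paths}
Let $S$ be a connected orientable surface of finite type and complexity $\xi\ge1$. Curves are simple, essential and non-peripheral, and are taken up to isotopy. Annuli play no part in this paper, so a \emph{subsurface} is an essential connected subsurface of complexity at least $1$, possibly $S$ itself. We write $\partial Z$ for the multi-curve formed by the boundary components of $Z$ that are not peripheral in $S$.

A curve \emph{cuts} $Z$ if its projection to the curve complex $\mathcal C(Z)$ is non-empty. The coefficient $d_Z(\mu,\mu')$ is the diameter of the union of the projections of $\mu$ and $\mu'$. It satisfies the triangle inequality, and it differs from the coefficient used in \cite{mod2} by a bounded amount. Two subsurfaces are disjoint, are nested, or \emph{overlap}, which means that each is cut by the boundary of the other. The pants graph is denoted by $P(S)$.

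\begin{thm}\label{thm:cc}
There is $M=M(S)>0$ such that the following hold for all pants decompositions $P,P'$.
\begin{enumerate}[\rm(1)]
\item \textnormal{\cite[Lemma 2.3]{mm2}} If $P$ and $P'$ are equal, are adjacent, or share a curve that cuts $Z$, then $d_Z(P,P')\le M$.
\item \textnormal{(Behrstock inequality \cite{beh})} If $Z$ and $W$ overlap, then $d_Z(P,\partial W)\le M$ or $d_W(P,\partial Z)\le M$.
\item \textnormal{(Distance formula \cite[Theorem 6.12 and \S8]{mm2})} For every large enough $A$, the distance from $P$ to $P'$ in $P(S)$ equals the sum of the coefficients $d_Z(P,P')$ that are at least $A$, up to multiplicative and additive errors depending on $A$ and $S$.
\item \textnormal{(Hierarchy paths \cite{mm2}, \cite[\S5]{elc1}; see \cite[\S2]{bmm2})} Let $\lambda$ be a minimal lamination filling a subsurface $Y$. There is a quasi-geodesic edge path $P_0,P_1,\dots$ in $P(Y)$ whose curves converge to $\lambda$ in the Gromov boundary of $\mathcal C(Y)$, and such that
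\[d_Z(P_0,P_n)\le d_Z(P_0,\lambda)+M\quad\text{for all $n$ and all }Z\subsetneq Y.\]
\item \textnormal{\cite[Theorem 1.4]{kla}} If curves converge to $\lambda$ in the Gromov boundary of $\mathcal C(Y)$, then their accumulation points in $\mathcal{PML}(Y)$ are supported on $\lambda$.
\end{enumerate}
\end{thm}

\begin{definition}(Narrow pair)
A subsurface $Z$ is \emph{large} if every component of $S\setminus Z$ is an annulus or a three-holed sphere. Equivalently, every curve not in $\partial Z$ cuts $Z$. A pair $(\mu,\mu')$ of pants decompositions, markings or laminations is \emph{$A$-narrow} if every subsurface $Z$ with $d_Z(\mu,\mu')>A$ is large. It is \emph{narrow} if this holds for some $A$.
\end{definition}

Call $\sigma$ a \emph{product multi-curve} if at least two components of $S\setminus\sigma$ are not three-holed spheres.

\begin{lem}\label{lem:large}
A product multi-curve cuts every large subsurface. A family of large subsurfaces, no two of which overlap, has at most $\xi$ members.
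\end{lem}

\begin{proof}
If a product multi-curve $\sigma$ does not cut $Z$, then $Z$ lies in one component of $S\setminus\sigma$. Another component contains a curve that is not peripheral in it. This curve neither cuts $Z$ nor belongs to $\partial Z$, so $Z$ is not large. For the same reason two large subsurfaces cannot be disjoint. The members of the family are therefore nested, and they have distinct complexities.
\end{proof}

\subsection{Weil-Petersson metric}
Let $\T$ be the Teichm\"uller space of $S$ with the WP metric, and let $\Tb$ be its completion. It is the union of the strata $\cS(\sigma)$, on which exactly the curves of the multi-curve $\sigma$ are pinched.

Fix a Bers constant $L$. Every $x\in\Tb$ has a \emph{Bers pants decomposition} $Q(x)$, whose curves, the \emph{Bers curves}, have length at most $L$. By the collar lemma \cite{bus} there is $\epsilon_0\in(0,1)$ such that a curve of length at most $\epsilon_0$ belongs to every Bers pants decomposition.

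\begin{thm}\label{thm:wp}\leavevmode
\begin{enumerate}[\rm(1)]
\item \textnormal{\cite{dw,wolcomp}} The space $\Tb$ is $\CAT(0)$, and $\Tb/\Mod(S)$ is compact. A geodesic starting in $\T$ lies in $\T$, except perhaps for its last point.
\item \textnormal{\cite{wolcomp}} The stratum $\cS(\sigma)$ is convex. It is the Riemannian product of the Teichm\"uller spaces of the components of $S\setminus\sigma$, each of which is a point or has negative sectional curvature. Every point of $\cS(\sigma)$ has a neighborhood that meets only strata $\cS(\tau)$ with $\tau\subseteq\sigma$.
\item \textnormal{\cite{brock}} The map $Q:\T\to P(S)$ is a quasi-isometry.
\item \textnormal{\cite{wolbeh}; see \cite[\S2]{bmm1}} The length $\ell_\cL(x)$ is continuous on $\ML(S)\times\T$ and convex along geodesics. The length of a curve $\alpha$ extends continuously to $\Tb\to[0,\infty]$, and it is finite on $\cS(\sigma)$ if $\alpha$ does not cross $\sigma$.
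\item \textnormal{\cite[Theorems 3.1 and 3.4]{wolconn}} Let $J$ be the complex structure of $\T$, which is parallel. For a curve $\alpha$ put $f_\alpha=\ell_\alpha^{1/2}$ and $V=\grad f_\alpha$. Where $f_\alpha\le1$ we have, uniformly, $\|V\|=O(1)$ and
\[\nabla_UV=3f_\alpha^{-1}\langle JV,U\rangle JV+O(f_\alpha^3\|U\|).\]
\end{enumerate}
\end{thm}

In particular, the functions $\min\{f_\alpha,1\}$ are $c_0$-Lipschitz on $\Tb$ for some $c_0=c_0(S)$.

Geodesics have unit speed and lie in $\T$ unless we say otherwise, and rays have infinite length. We use the elementary theory of complete $\CAT(0)$ spaces \cite{bh} freely. In particular, for a ray $r$ in $\Tb$ and $x\in\T$, the segments $[x,r(t)]$ converge pointwise to the unique ray from $x$ asymptotic to $r$. That ray lies in $\T$ by Theorem \ref{thm:wp}(1).

Let $\Pi$ be the union of the strata of all product multi-curves, and put
\[\T_\delta=\{x\in\T: d(x,\Pi)\ge\delta\}.\]
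If $\Pi$ is empty, then $\T_\delta=\T$. For a geodesic $g$, let $|g|_\delta$ be the time it spends in $\T_\delta$, that is, the Lebesgue measure of $g^{-1}(\T_\delta)$. Thus a ray $r$ is weakly recurrent exactly when $|r|_\delta=\infty$ for some $\delta>0$.

\subsection{End invariants}\label{subsec:end}
Let $r$ be a ray in $\Tb$. An \emph{ending measure} of $r$ is a non-zero limit in $\ML(S)$ of weighted curves $w_n\gamma_n$, where the $\gamma_n$ are distinct Bers curves at points $r(t_n)$ with $t_n\to\infty$. The \emph{ending lamination} $\nu^+$ is the union of the supports of the ending measures and of the curves whose length tends to zero \cite{bmm1}. The \emph{end invariant} of $r$ is $(\nu^-,\nu^+)$, where $\nu^-$ is a marking with base $Q(r(0))$.

We adopt the standing conventions of \cite[\S2.3 and \S6]{mod2} for a narrow pair $(\nu^-,\nu^+)$. The first entry is a marking. The second is a lamination with a minimal component $\lambda$ that is not a closed curve. The subsurface $Y$ filled by $\lambda$ has infinite coefficient, so it is large, and all other components of $\nu^+$ belong to $\partial Y$.

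The following use of convexity is standard; compare \cite[\S2]{bmm1}.

\begin{lem}\label{lem:limit}
Let $r$ be a ray starting at $x\in\T$, and let $\cL\in\ML(S)$. Then $\ell_\cL$ is non-increasing along $r$ in each of the following cases.
\begin{enumerate}[\rm(1)]
\item There are $y_n$ and $\cL_n$ with $[x,y_n]\to r$, $\cL_n\to\cL$ and $\ell_{\cL_n}(y_n)$ bounded.
\item $\ell_\cL$ is bounded along a ray asymptotic to $r$.
\item $\cL$ is an ending measure of a ray in $\Tb$ asymptotic to $r$.
\end{enumerate}
\end{lem}

\begin{proof}
In case (1) the functions $\ell_{\cL_n}$ are uniformly bounded at both ends of $[x,y_n]$, and hence along it. So $\ell_\cL$ is bounded along $r$, and a bounded convex function on $[0,\infty)$ is non-increasing. When the $\cL_n$ are weighted curves, this argument also allows $y_n\in\Tb$.

Cases (2) and (3) follow by taking $y_n$ on the other ray. In case (3) the weights $w_n$ tend to zero, because $\ell_{\gamma_n}(x)\to\infty$.
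\end{proof}

\section{Combinatorial control}\label{sec:comb}

We show that a segment with narrow endpoints spends a definite fraction of its time in some $\T_\delta$. The first step is that a geodesic which stays very close to $\Pi$ cannot pass quickly from one product stratum to another.

\begin{lem}\label{lem:stay}
For every $T\ge1$ there is $\delta\in(0,1)$ with the following property. If a geodesic $g:[0,T]\to\T$ misses $\T_\delta$, then $Q(g(0))$ and $Q(g(T))$ share a product multi-curve.
\end{lem}

\begin{proof}
Fix $s\in(0,1)$ with $2c_0s\le\sqrt{\epsilon_0}$, and let $\delta\le s$. For each $t\in[0,s]$ there is a product multi-curve $\sigma_t$ whose curves satisfy $f_\alpha(g(t))\le c_0\delta$. These curves have length at most $\epsilon_0$ at $g(0)$, so $\sigma_t\subseteq Q(g(0))$. There are thus at most $2^\xi$ possibilities for $\sigma_t$, and some $\sigma$ occurs at two times at least $2^{-\xi}s$ apart. By convexity, every $\alpha\in\sigma$ has $\ell_\alpha\le c_0^2\delta^2$ on the interval $I$ between these times.

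Fix $\alpha\in\sigma$, and put $f=f_\alpha\circ g$, $a=\langle V,\dot g\rangle$ and $b=\langle JV,\dot g\rangle$. As long as $f\le1$, Theorem \ref{thm:wp}(5) gives
\[f'=a,\qquad a'=3b^2/f+O(f^3),\qquad b'=-3ab/f+O(f^3).\]
The singular terms cancel in the derivative of $E=f^2+a^2+b^2$, and we get
\[|E'|=O(E),\qquad (f^2)''=2a^2+6b^2+O(f^4).\]
Since $0\le f^2\le c_0^2\delta^2$ on $I$, the mean value theorem for second differences gives a point of $I$ where $(f^2)''\le O(\delta^2)$. At this point $E=O(\delta^2)$. By Gronwall's inequality, if $\delta$ is small enough in terms of $T$, then $E\le\epsilon_0$ on all of $[0,T]$. Hence $\sigma\subseteq Q(g(T))$ as well.
\end{proof}

\begin{prop}\label{prop:count}
For every $A$ there are $\delta,c>0$ with the following property. If $x,y\in\T$ and the pair $(Q(x),Q(y))$ is $A$-narrow, then
\[\big|[x,y]\big|_\delta\ge c\,d(x,y)-1/c.\]
\end{prop}

\begin{proof}
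Put $P=Q(x)$, $P'=Q(y)$ and $D=d(x,y)$. A \emph{chain of length $N$} is a sequence of pants decompositions $R_0,\dots,R_N$ in which consecutive terms are adjacent or share a product multi-curve. We first find $K_1=K_1(A,S)\ge1$ such that every chain from $P$ to $P'$ satisfies
\begin{equation}\label{eq:chain}
D\le K_1(N+1).
\end{equation}

Fix a threshold $A_1>\max\{A,10M\}$ for the distance formula. Let $\mathcal Z$ be the set of subsurfaces with $d_Z(P,P')\ge A_1$; all of them are large. Say that a pants decomposition $R$ is \emph{active} for $Z\in\mathcal Z$ if both $d_Z(P,R)$ and $d_Z(R,P')$ exceed $2M$.

No $R$ is active for two overlapping $Z,W\in\mathcal Z$. Indeed, by the Behrstock inequality we may assume that $d_Z(R,\partial W)\le M$. Then $d_Z(P,\partial W)$ and $d_Z(P',\partial W)$ exceed $M$. Two more applications of the inequality give $d_W(P,P')\le2M$, a contradiction. By Lemma \ref{lem:large}, each $R$ is therefore active for at most $\xi$ subsurfaces.

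On the other hand, let $Z\in\mathcal Z$. By Lemma \ref{lem:large} and Theorem \ref{thm:cc}(1), the numbers $d_Z(P,R_i)$ start at a value at most $M$ and change by at most $M$ at each step. So they visit every interval $(kM,(k+1)M]$ with $k$ an integer and $2\le k<d_Z(P,P')/M-3$. Each visit gives an active term. Hence at least $d_Z(P,P')/M-5\ge d_Z(P,P')/(2M)$ terms are active for $Z$. Summing over $Z$,
\[\sum_{Z\in\mathcal Z}d_Z(P,P')\le2M\xi(N+1).\]
Now \eqref{eq:chain} follows from the distance formula and Theorem \ref{thm:wp}(3).

Put $T=2K_1$, and let $2\delta$ be the constant that Lemma \ref{lem:stay} gives for $T$. Cut $[x,y]$ into pieces of length $T$ and one shorter remainder. Suppose that exactly $k$ of the full pieces meet $\T_{2\delta}$. Each of these spends time at least $\delta$ in $\T_\delta$, so $|[x,y]|_\delta\ge k\delta$.

By Theorem \ref{thm:wp}(3), the Bers pants decompositions at the two ends of any piece are joined by a chain of length at most some $K_2=K_2(T,S)$. For a full piece that misses $\T_{2\delta}$, a chain of length $1$ suffices. So \eqref{eq:chain} gives
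\[D\le K_1\big(D/T+K_2(k+1)+1\big)=D/2+K_1\big(K_2(k+1)+1\big).\]
This is the required linear lower bound for $k$.
\end{proof}

\section{Contraction property of WP geodesics}\label{sec:contr}

\subsection{Angle defect of triangles}
Negative curvature enters the proof only through the following lemma.

\begin{lem}\label{lem:defect}
Given $\delta,\epsilon>0$ and $0<a\le\delta/2$, there is $\kappa>0$ with the following property. Let $pqq'$ be a geodesic triangle in $\T$ with $p\in\T_\delta$ and $d(p,q)=d(p,q')=a$, whose angle at $p$ lies in $[\epsilon,\pi-\epsilon]$. Then its angle sum is at most $\pi-\kappa$.
\end{lem}

\begin{proof}
Otherwise there are such triangles $p_nq_nq_n'$ whose angle sums tend to $\pi$ and whose angles at $p_n$ tend to some $\theta\in(0,\pi)$. Each angle is at most its comparison angle, so the comparison angles at $p_n$ also tend to $\theta$. By monotonicity of comparison angles, the same holds if $q_n$ and $q_n'$ are replaced by other points of the two sides at $p_n$.

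From now on take limits along a non-principal ultrafilter. The ultralimit of $(\Tb,p_n)$ is $\CAT(0)$ \cite[II.3.10]{bh}, and in the limit triangle the angle $\theta$ equals its comparison angle. By the flat triangle lemma \cite[II.2.9]{bh}, the convex hull of this triangle is isometric to a non-degenerate Euclidean triangle $\Delta$. So there are points $F_n(z)\in\Tb$, for $z\in\Delta$, with
\[\lim d(F_n(z),F_n(z'))=|z-z'|,\qquad \lim d(F_n(z),p_n)\le a.\]

Let $k(z)$ be the number of nodes of the limit of $F_n(z)$ in the compact space $\Tb/\Mod(S)$. Choose $z_0$ minimizing $k$ over the interior of $\Delta$. After applying a mapping class to each $F_n$, we may assume that $F_n(z_0)$ converges to a point $w\in\cS(\sigma)$, where $\sigma$ has $k(z_0)$ curves. Since $d(w,\Pi)\ge\delta-a>0$, the multi-curve $\sigma$ is not a product multi-curve. Thus $\cS(\sigma)$ is a point or a manifold of negative curvature.

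Take a closed ball $B$ of positive radius about $w$ that meets only strata $\cS(\tau)$ with $\tau\subseteq\sigma$. Choose it so small that $B\cap\cS(\sigma)$ is compact. For $z$ near $z_0$, almost all of the points $F_n(z)$ lie in the concentric ball of half the radius. Their distance to the set of surfaces with $k(z)$ nodes tends to zero. Since $k(z)\ge k(z_0)$, the only such surfaces in $B$ lie in $\cS(\sigma)$. Hence $F_n(z)$ converges to a point of $B\cap\cS(\sigma)$. These limits embed a Euclidean disk isometrically in $\cS(\sigma)$, which is impossible.
\end{proof}

\subsection{Distance to a convex set}
Let $C\subseteq\Tb$ be non-empty, closed and convex. For $p\in\T\setminus C$, let $v_C(p)$ be the unit vector at $p$ that points along the segment to the nearest point of $C$. For a geodesic $g$, put $u(t)=d(g(t),C)$. Where $u(t)>0$, let $\theta(t)$ be the angle between $\dot g(t)$ and $v_C(g(t))$. Then
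\begin{equation}\label{eq:angle}
u'=-\cos\theta,\qquad\text{and $\theta$ is non-decreasing.}
\end{equation}
To see this, take $q$ close to $p=g(t)$ on the segment from $p$ to $C$. The function $d(\cdot,q)+d(q,C)$ is smooth near $p$, has gradient $-v_C(p)$ at $p$, and touches $d(\cdot,C)$ from above there. Since $u$ is convex, both assertions follow.

\begin{thm}\label{thm:contr}
Given $\delta,\epsilon>0$ there is $K=K(\delta,\epsilon)$ such that, for all $g$ and $C$ as above, the set of times $t$ with
\[g(t)\in\T_\delta,\qquad u(t)\ge\epsilon,\qquad \epsilon\le\theta(t)\le\pi-\epsilon\]
has measure at most $K$.
\end{thm}

\begin{proof}
Put $a=\frac12\min\{\delta,\epsilon\}$, and let $\kappa$ be given by Lemma \ref{lem:defect}. Let $t$ be a time in the set for which $g(t+a)$ is defined. Put $p=g(t)$ and $q=g(t+a)$, and let $q'$ be the point at distance $a$ from $p$ on the segment from $p$ to $C$. The triangle $pqq'$ misses $C$. Its angle at $p$ is $\theta(t)$; call its angles at $q$ and $q'$ respectively $\beta$ and $\beta'$.

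The segment from $q'$ to $q$ starts at angle $\pi-\beta'$ to $v_C$. By \eqref{eq:angle} it ends at an angle at least $\pi-\beta'$ to $v_C$. Its final tangent vector makes angle $\beta$ with $\dot g(t+a)$. Therefore
\[\theta(t+a)\ge\pi-\beta'-\beta\ge\theta(t)+\kappa.\]
Since $\theta$ is non-decreasing with values in $[0,\pi]$, a family of such times that are pairwise at least $a$ apart has at most $\pi/\kappa$ members. So $K=2a\pi/\kappa+a$ will do.
\end{proof}

\section{Strongly asymptotic rays}\label{sec:rays}

We first prove Theorem \ref{thm:weak}, by showing that every minimizing sequence for $\ell_\cL$ goes to infinity in the direction of $r$. We then construct a weakly recurrent ray from a narrow pair and deduce Theorem \ref{thm:main}.

\subsection{Weakly recurrent rays}
In this subsection $r$ is a ray with $|r|_\delta=\infty$, and $x=r(0)$.

\begin{lem}\label{lem:strong}\textnormal{(Asymptotic implies strongly asymptotic)}
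Every ray $r'$ in $\Tb$ that is asymptotic to $r$ is strongly asymptotic to $r$.
\end{lem}

\begin{proof}
The function $u(t)=d(r(t),r')$ is convex and bounded, so it is non-increasing and its slope tends to zero. If $\inf u>0$, then $\theta\to\pi/2$, which contradicts Theorem \ref{thm:contr}. So $u\to0$. The function $d(r'(0),r(t))-t$ is non-increasing and bounded, so it has a limit $b$. The point of $r'$ nearest to $r(t)$ then has parameter $t+b+o(1)$.
\end{proof}

\begin{lem}\label{lem:aim}
Let $C_n\subseteq\Tb$ be non-empty closed convex sets with $d(x,C_n)\to\infty$, and let $\theta_n$ be their angle functions along $r$. If $\limsup_n\theta_n(t)\le\pi/2$ for every $t$, then $\theta_n(t)\to0$ for every $t$.
\end{lem}

\begin{proof}
Fix $t$ and $\epsilon\in(0,1)$. Choose $t'>t$ so that $r|_{[t,t']}$ spends more than $K(\delta,\epsilon)$ time in $\T_\delta$. For large $n$, on all of $[t,t']$ the distance to $C_n$ is at least $\epsilon$ and $\theta_n\le\theta_n(t')\le\pi-\epsilon$. By Theorem \ref{thm:contr}, $\theta_n<\epsilon$ somewhere in $[t,t']$. By monotonicity, $\theta_n(t)<\epsilon$.
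\end{proof}

\begin{prop}\label{prop:minimize}
Suppose that $\cL\in\ML(S)$ is not supported on a multi-curve and has bounded length along $r$. If $y_n\in\T$ and $\ell_\cL(y_n)\to0$, then $[x,y_n]\to r$.
\end{prop}

\begin{proof}
For $s>0$, let $C(s)$ be the closure in $\Tb$ of $\{\ell_\cL\le s\}$. These sets are non-empty, convex and nested. We claim that $d(x,C(s))\to\infty$ as $s\to0$.

Let $p_s$ be the point of $C(s)$ nearest to $x$. For $s'<s$, the $\CAT(0)$ inequality gives $d(p_s,p_{s'})^2\le d(x,p_{s'})^2-d(x,p_s)^2$. So if the claim fails, the points $p_s$ converge to a point $w$ that lies in every $C(s)$. Take a pants decomposition containing the nodes of $w$. One of its curves, say $\alpha$, has $i(\alpha,\cL)>0$, because $\cL$ is not supported on a multi-curve. Near $w$ the length of $\alpha$ is bounded, so by the collar lemma $\ell_\cL$ has a positive lower bound there. This contradiction proves the claim.

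Put $C_n=C(\ell_\cL(y_n))$. By Lemma \ref{lem:limit}(2), the ray from $y_n$ asymptotic to $r$ lies in $C_n$. Hence $d(r(t),C_n)$ is bounded in $t$, and so it is non-increasing. This means that $\theta_n\le\pi/2$. Lemma \ref{lem:aim} now shows that $v_{C_n}(r(t))\to\dot r(t)$ for every $t$.

Along the segment $[r(t),y_n]$ the distance to $C_n$ is convex and drops to zero. By \eqref{eq:angle}, this segment starts at an acute angle to $v_{C_n}(r(t))$. So Lemma \ref{lem:aim} applies again, now to the one-point sets $\{y_n\}$. It shows that the initial vectors of the segments $[x,y_n]$ converge to $\dot r(0)$. Their lengths tend to infinity, and geodesics depend continuously on their initial vectors. Hence $[x,y_n]\to r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:weak}]
Since $i(\cL,\cL')=0$, the sum $\cL+\cL'$ is a measured lamination. There are points $y_n\in\T$ at which its length $\ell_\cL+\ell_{\cL'}$ tends to zero. Indeed, every measured lamination is vertical for some Teichm\"uller geodesic \cite{hm}, along which its extremal length tends to zero in one direction, and $\ell^2\le2\pi|\chi(S)|\Ext$ by the definition of extremal length.

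Proposition \ref{prop:minimize}, applied to $\cL$, gives $[x,y_n]\to r$. By Lemma \ref{lem:limit}(1), $\cL'$ also has bounded length along $r$.

Let $r''$ be the ray from $x$ asymptotic to $r'$. Choose $z_n$ on the ray from $y_n$ asymptotic to $r'$, so far out that $[x,z_n]\to r''$. By Lemma \ref{lem:limit}(2), $\ell_{\cL'}(z_n)\le\ell_{\cL'}(y_n)\to0$. Proposition \ref{prop:minimize}, applied to $\cL'$, gives $r''=r$. So $r'$ is asymptotic to $r$, and Lemma \ref{lem:strong} finishes the proof.
\end{proof}

\subsection{Narrow end invariants}
Let $(\nu^-,\nu^+)$ be a narrow pair, with $\lambda$ and $Y$ as in \S\ref{subsec:end}.

\begin{prop}\label{prop:exist}
There are a weakly recurrent ray $r$ and a measured lamination $\cL$ with support $\lambda$ such that $\cL$ and the curves of $\partial Y$ have bounded length along $r$.
\end{prop}

\begin{proof}
Take the path in $P(Y)$ given by Theorem \ref{thm:cc}(4), and add $\partial Y$ to each term. Since $Y$ is large, this gives an edge path $P_0,P_1,\dots$ in $P(S)$. It is a quasi-geodesic by the distance formula.

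The pairs $(P_0,P_n)$ are uniformly narrow. To see this, let $Z$ be a subsurface that is not large. If $\partial Y$ cuts $Z$, then $d_Z(P_0,P_n)\le M$. Otherwise $Z\subsetneq Y$, and
\[d_Z(P_0,P_n)\le d_Z(P_0,\nu^-)+d_Z(\nu^-,\nu^+)+M.\]
The right-hand side is bounded independently of $Z$, by Theorem \ref{thm:cc}(1) and narrowness.

Choose $y_n\in\T$ at which all curves of $P_n$ have length at most $\epsilon_0$, so that $Q(y_n)=P_n$. Put $x=y_0$. By Theorem \ref{thm:wp}(3) and Proposition \ref{prop:count}, there are $B,c,\delta>0$ such that $d(y_m,y_n)\le B|m-n|$ for all $m,n$, and $|[x,y_n]|_{2\delta}\ge3cn$ for all large $n$.

Fix $q>1$ with $B(q-1)<c/2$, and then fix $\epsilon\in(0,1)$ with
\begin{equation}\label{eq:eps}
\frac{4Bq\,\epsilon}{c(q-1)}\le\delta.
\end{equation}
Put $n_j=\lceil q^j\rceil$ and $g_j=[x,y_{n_j}]$. From now on $j$ is large. Then $|g_j|_{2\delta}\ge3cq^j$, and the final points of $g_j$ and $g_{j+1}$ are at most $cq^j/2$ apart. Let $t_j$ be the first time at which $g_j$ has spent time $cq^j$ in $\T_{2\delta}$. We have
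\[cq^j\le t_j\le2Bq^j,\]
and $g_{j+1}$ is defined at time $t_j$.

Consider $u(t)=d(g_j(t),g_{j+1})$. This function is convex, vanishes at $0$, and is at most $cq^j/2$. So it is non-decreasing, and $u'>1/2$ only on a set of measure at most $cq^j$. After time $t_j$ the segment $g_j$ spends time at least $2cq^j$ in $\T_{2\delta}$. If $u(t_j)\ge\epsilon$, there is therefore a set of measure at least $cq^j$ on which
\[g_j(t)\in\T_{2\delta},\qquad u(t)\ge\epsilon,\qquad \pi/2\le\theta(t)\le2\pi/3.\]
This contradicts Theorem \ref{thm:contr} once $cq^j>K(2\delta,\epsilon)$. Hence $u(t_j)<\epsilon$, and so $d(g_j(t_j),g_{j+1}(t_j))\le2\epsilon$. By convexity,
\begin{equation}\label{eq:cauchy}
d(g_j(t),g_{j+1}(t))\le\frac{2\epsilon t}{cq^j}\qquad\text{for }0\le t\le t_j.
\end{equation}

It follows that the segments $g_j$ converge to a ray $r$ from $x$, which lies in $\T$. Since $t_j\to\infty$, there are infinitely many $j$ with $t_j\le t_i$ for all $i\ge j$. For such $j$ and for $t\le t_j$, inequalities \eqref{eq:cauchy} and \eqref{eq:eps} give
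\[d(g_j(t),r(t))\le\sum_{i\ge j}\frac{4\epsilon Bq^j}{cq^i}\le\delta.\]
Thus $|r|_\delta\ge cq^j$ for infinitely many $j$, and $r$ is weakly recurrent.

Finally, choose curves $\gamma_j\in P_{n_j}\setminus\partial Y$. By Theorem \ref{thm:cc}(5), a subsequence of $\gamma_j/\ell_{\gamma_j}(x)$ converges to a measured lamination $\cL$ with support $\lambda$. The weights $1/\ell_{\gamma_j}(x)$ are bounded, and $\gamma_j$ and the curves of $\partial Y$ have length at most $\epsilon_0$ at $y_{n_j}$. So Lemma \ref{lem:limit}(1) applies to $\cL$ and to these boundary curves.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $r$ and $\cL$ be given by Proposition \ref{prop:exist}. Let $r'$ be any ray, in $\T$ or in $\Tb$, whose ending lamination contains $\lambda$. Since $\lambda$ is minimal and is not a closed curve, it lies in the support of an ending measure of $r'$. Let $\cL'$ be the restriction of that measure to $\lambda$.

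By Lemma \ref{lem:limit}(3), $\cL'$ has bounded length along the ray $r''$ from $r(0)$ asymptotic to $r'$. Also $i(\cL,\cL')=0$, because both measures have support $\lambda$. By Theorem \ref{thm:weak}, $r''$ is asymptotic to $r$, and therefore so is $r'$. By Lemma \ref{lem:strong}, $r'$ is strongly asymptotic to $r$. Any two such rays $r'$ are consequently strongly asymptotic to each other.
\end{proof}

In \cite[\S6]{mod2} the theorem is phrased as convergence to a particular ray $r_{\nu^\pm}$ whose ending lamination contains $\lambda$. That ray is one of the rays $r'$ above, so this formulation is included.

\begin{thm}\label{thm:div}\textnormal{(Divergence condition)}
Let $(\nu^-,\nu^+)$ be a narrow pair with $d_S(\nu^-,\nu^+)<\infty$. Along every ray $r'$ with ending lamination $\nu^+$, the length of each curve of $\partial Y$ tends to zero. In particular, $r'$ diverges in the moduli space.
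\end{thm}

\begin{proof}
The hypothesis gives $Y\ne S$, so $\partial Y$ is not empty. Let $\alpha\in\partial Y$ and $\eta\in(0,1)$, and choose $z\in\T$ with $\ell_\alpha(z)<\eta$. Let $r$ be the ray of Proposition \ref{prop:exist}. By Lemma \ref{lem:limit}(2), $\ell_\alpha<\eta$ along the ray from $z$ asymptotic to $r$. That ray is strongly asymptotic to $r$, and hence to $r'$. Since $\min\{f_\alpha,1\}$ is Lipschitz, $\limsup_t\ell_\alpha(r'(t))\le\eta$.
\end{proof}

\end{document}
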